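\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Short Proofs of the Stabilization Bounds for\\ Proportional Switching from a Random Initial State}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider sequential majority and minority processes that start from a uniform random coloring, where a node may switch if at least a $\frac{1+\lambda}{2}$ fraction of its edges are in conflict. Papp and Wattenhofer proved that for every $\lambda<\frac13$, these processes can last for $\Omega(n^{1+c})$ steps with high probability, for an explicit $c=c(\lambda)>0$. Their proof uses five phases to initialize and simulate a worst-case graph from an earlier paper.

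We give a short, self-contained proof. It uses one sequence of levels, which first grow and then shrink, and its only concentration estimate is Chebyshev's inequality. The resulting exponent is strictly larger for every $\lambda<\frac13$. We also give a one-paragraph proof of their $O(n\log n)$ upper bound for $\lambda>\frac12$.
\end{abstract}

\section{Introduction}

Majority and minority processes are basic models of imitation and differentiation in a network. Every node holds one of two colors. In a \emph{majority process} it prefers to agree with its neighbors, and in a \emph{minority process} it prefers to disagree with them. Under \emph{proportional switching} with parameter $\lambda\in(0,1)$, a node acts on this preference only if at least a $\frac{1+\lambda}{2}$ fraction of its neighbors give it a reason to. Nodes switch one at a time, in an order chosen by an adversary, and the question is how long this can go on.

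Long executions are usually built around a carefully chosen initial coloring, so one may hope that a random start rules them out. Papp and Wattenhofer \cite{random} showed that this is true for $\lambda>\frac12$, but false for $\lambda<\frac13$. Most of their work goes into the second statement. They bias many nodes with tree gadgets, collect the bias in nodes of logarithmic degree, raise the degrees, and build control sets. These sets then impose the required initial coloring on the worst-case graph of \cite{prop}, which is run as a black box.

Two observations make most of this unnecessary. First, the bias does not have to be manufactured. A seed of constant size is enough, and among $O(\log n)$ disjoint copies of a graph, one receives the right seed by chance. Second, no worst-case graph has to be simulated. Levels wired with the signs $+,-,+,\dots,+$ multiply the number of switches, and they can initialize one another. We obtain the following.

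\begin{itemize}
\item For $\lambda<\frac13$, we prove the lower bound of \cite{random} from first principles, with a larger exponent (Section~\ref{sec:lower}). For example, at $\lambda=\frac15$ the exponent rises from about $1.19$ to $1.5-\varepsilon$, while the upper bound of \cite{prop} has exponent about $1.51$.
\item For $\lambda>\frac12$, we derive the $O(n\log n)$ upper bound of \cite{random} from a single count of conflicts (Section~\ref{sec:upper}).
\end{itemize}

\section{Related work}

For a worst-case initial coloring, the maximal stabilization time is $n^{1+f(\lambda)\pm\varepsilon}$, where $f$ is the function in \eqref{eq:f} below \cite{prop}. For a random initial coloring, the lower bound of \cite{random} has exponent $1+f(\frac{2\lambda}{1-\lambda})-\varepsilon$; we know of no other proof of it. That paper also contains a warm-up result on the basic (non-proportional) switching rule, which we do not revisit.

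Our proofs invoke no result of these papers, but they reuse several ideas. From \cite{random} we take the idea of spreading a color through levels of increasing degree, helped by the initial balance of the next level. Our way of sending two opposite signals in succession is a variant of the Control Phase there. The plan of trading degree for switches, level by level, is that of \cite{prop}. Toggling a nearly balanced node by switching its neighbors in alternating directions appears in \cite{minority}. Michel and Scott \cite{flip} use the signs $+,-,+$ recursively to triple the length of a local search sequence for weighted Max-Cut, and Lemma~\ref{lem:multiply} is a recursion of the same kind.

We represent negative edges by the standard double cover of a signed graph (see \cite{signed}). The fact that constantly many nodes can take over an arbitrarily large graph was shown, for synchronous majority dynamics, by Berger \cite{berger}.

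\section{Model definition and tools}

\subsection{Preliminaries}

Graphs are simple and undirected, with $n$ nodes, none of them isolated. A node $v$ has neighborhood $N(v)$ and degree $d_v$. A \emph{coloring} assigns a color $\gamma(v)\in\{-1,+1\}$ to each node. An edge is a \emph{conflict} if its endpoints have different colors (majority process), or equal colors (minority process). If $c_v$ is the number of conflicts at $v$, then $v$ is \emph{switchable} when $c_v\ge\frac{1+\lambda}{2}d_v$, that is, when
\[ 2c_v-d_v\ \ge\ \lambda d_v . \]
A step changes the color of one switchable node $v$, and hence lowers the total number of conflicts by at least $\lambda d_v$. The \emph{stabilization time} is the length of the longest sequence of steps from the initial coloring, in which the colors are independent and uniform. Our bounds hold with probability at least $1-\frac1n$, which we abbreviate as \emph{w.h.p.}

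The function of \cite{prop} is defined for $\lambda\in(0,1)$ by
\begin{equation}\label{eq:f}
f(\lambda)=\max_{0<\varphi\le\frac{1-\lambda}{2}}\ \frac{\log\frac{1-\varphi}{\lambda+\varphi}}{\log\frac{1-\varphi}{\varphi}} .
\end{equation}
It is positive, since so is the fraction for every $\varphi$ in the interior of the range.

\subsection{Probabilistic tools}

Let $Z$ be a sum of $b$ independent uniform signs, and let $t>0$. The lower bound uses Chebyshev's inequality, $\Pr(|Z|>t)\le b/t^2$. The upper bound uses the Chernoff bound, $\Pr(Z>t)\le e^{-t^2/(2b)}$.

\section{Basic observations}

\subsection{Spins and signs}

A change of variables lets us treat both processes at once. Give every node a fixed \emph{type} $\tau_v\in\{-1,+1\}$, and call $x_v=\tau_v\gamma(v)$ its \emph{spin}. The initial spins are again independent and uniform. The \emph{sign} $\sigma_{uv}$ of an edge is $\tau_u\tau_v$ in a majority process and $-\tau_u\tau_v$ in a minority process. In both cases, $uv$ is a conflict exactly if $\sigma_{uv}x_ux_v=-1$. Therefore
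\[ 2c_v-d_v=-x_vF(v),\qquad\text{where}\quad F(v)=\sum_{u\in N(v)}\sigma_{uv}x_u . \]

\begin{observation}\label{obs:set}
Let $s\in\{-1,+1\}$, and let $S$ be an independent set with $sF(v)\ge\lambda d_v$ for all $v\in S$. Then we can \emph{set $S$ to $s$}, that is, switch its nodes of spin $-s$ one after the other.
\end{observation}

\subsection{Blocks and links}

A \emph{block} of \emph{width} $b$ is an independent set made of two \emph{halves}: $b$ nodes of type $+1$ and $b$ nodes of type $-1$. To \emph{link} two blocks, we pair the halves of one with the halves of the other, and join each pair by a complete bipartite graph. One of the two pairings creates only positive edges, and the other only negative edges. Thus we may choose the sign of each link freely. In either case, a node is adjacent to exactly one half of the other block.

\section{Proportional switching: a direct lower bound for $\lambda<\frac13$}\label{sec:lower}

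For an odd integer $q\ge3$ with $q\lambda<1$, let
\[ g_q(\lambda)=\frac{\log q}{\log\frac{q(1+\lambda)}{1-q\lambda}} . \]

\begin{theorem}\label{th:lower}
Let $0<\lambda<\frac13$ and $\varepsilon>0$, and let $q\ge3$ be odd with $q\lambda<1$. For both majority and minority processes and every large $n$, there is a graph on $n$ nodes whose stabilization time from a uniform random coloring is $\Omega(n^{1+g_q(\lambda)-\varepsilon})$ w.h.p.
\end{theorem}

The choice $q=3$ already gives a superlinear bound for all $\lambda<\frac13$. A suitable choice of $q$, made in Section~\ref{sec:exponent}, gives the lower bound theorem of \cite{random} in full.

\begin{corollary}\label{cor:lower}
Let $0<\lambda<\frac13$ and $\varepsilon>0$. For both majority and minority processes and every large $n$, there is a graph on $n$ nodes whose stabilization time from a uniform random coloring is $\Omega\big(n^{1+f(\frac{2\lambda}{1-\lambda})-\varepsilon}\big)$ w.h.p.
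\end{corollary}

We build a graph $H_k$ that admits a long execution with constant probability. The execution has two phases.
\begin{itemize}
\item In the \emph{Growing Phase}, spin $+1$ spreads from a level of constant size through wider and wider levels.
\item In the \emph{Multiplying Phase}, the levels become narrower again, and the number of switches per node grows by a factor of $q$ from level to level. At the end, a linear number of leaves copy the switches of the last level.
\end{itemize}

\subsection{The graph}

Fix $\delta\in(0,1-q\lambda)$, and define constants $r>1$ and $K$ by
\begin{equation}\label{eq:r}
r^2=\frac{q(1+\lambda)}{1-q\lambda-\delta},\qquad K=\frac{20q^3}{\delta^2}.
\end{equation}
Constants in asymptotic notation may depend on $\lambda$, $q$ and $\delta$. Given $k\ge2$ with $r^k>K$, define widths, in order of decreasing index, by
\[ b_{k+1}=\lceil r^k\rceil,\qquad b_i=\lceil r\,b_{i+1}\rceil\quad(0\le i\le k),\qquad b_i=\lceil b_{i+1}/\sqrt2\,\rceil\quad(i<0), \]
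stopping at the first index $-h$ with $b_{-h}\le K$. Since $K>24$, each step of the last kind has $b_i\le\frac34b_{i+1}$, so this index exists.

The graph $H_k$ has \emph{levels} $L_{-h},\dots,L_k$, where $L_i$ consists of $q$ blocks of width $b_i$, numbered $1,\dots,q$. For $-h\le i<k$, block $j$ of $L_i$ is linked to every block of $L_{i+1}$, with sign
\[ +1\quad\text{if } i\le0,\qquad\qquad (-1)^{j+1}\quad\text{if } i\ge1 . \]
Finally, each node of $L_k$ gets $qb_{k+1}$ leaves of its own, whose types are chosen to make their edges positive. We write $L_{k+1}$ for the set of leaves. A leaf can always be set to the spin of its neighbor, and
\[ d_v=q(b_{i-1}+b_{i+1})\qquad\text{for } v\in L_i,\ -h<i\le k . \]

For $0\le i\le k+1$ we have $b_i=\Theta(r^{2k-i})$, so the number of leaves is $2q^2b_kb_{k+1}=\Theta(r^{2k})$. The widths decrease geometrically on both sides of $L_0$, so there are $O(b_0)=O(r^{2k})$ other nodes. Hence $H_k$ has $\Theta(r^{2k})$ nodes.

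\subsection{Growing Phase}

\begin{definition}[Good coloring]
An initial coloring of $H_k$ is \emph{good} if (i) all nodes of $L_{-h}$ have spin $+1$, and (ii) for $-h<i\le1$, the sum of the spins in each half of each block of $L_i$ has absolute value at most $\delta b_i/q$.
\end{definition}

\begin{lemma}\label{lem:good}
The initial coloring is good with probability at least $p=2^{-2qK-1}$, for every $k$.
\end{lemma}

\begin{proof}
Condition (i) has probability at least $2^{-2qK}$ and is independent of (ii). Each level has $2q$ halves, so by Chebyshev's inequality, (ii) fails with probability at most
\[ \sum_{i=-h+1}^{1}2q\cdot\frac{q^2}{\delta^2b_i}\ \le\ \frac{2q^3}{\delta^2}\Big(\frac1{b_1}+\frac1K\sum_{j\ge0}\big(\tfrac34\big)^j\Big)\ \le\ \frac{10q^3}{\delta^2K}\ =\ \frac12 . \qedhere \]
\end{proof}

\begin{lemma}\label{lem:grow}
From a good coloring, we can set $L_{-h+1},\dots,L_0$ to $+1$, in this order.
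\end{lemma}

\begin{proof}
When it is the turn of $L_i$, all of $L_{i-1}$ has spin $+1$, and $L_{i+1}$ still has its initial spins. We have $b_{i+1}\le2b_{i-1}$ and $1-\delta>q\lambda\ge3\lambda$. Thus every $v\in L_i$ satisfies
\[ F(v)\ \ge\ qb_{i-1}-\delta b_{i+1}\ \ge\ (1-\delta)\,qb_{i-1}\ \ge\ 3\lambda qb_{i-1}\ \ge\ \lambda d_v , \]
and Observation~\ref{obs:set} applies.
\end{proof}

\subsection{Multiplying Phase}

For $0\le i<k$ and $s\in\{-1,+1\}$, we say that $L_i$ \emph{signals} $s$ if, for every $v\in L_{i+1}$, the neighbors of $v$ in $L_i$ contribute at least $(1-\delta)b_i$ to $sF(v)$. This depends only on the spins in $L_i$. We need two facts.

\begin{itemize}
\item[(A)] \emph{Let $1\le i\le k$. While $L_{i-1}$ signals $s$, any block of $L_i$ can be set to $s$.}

Indeed, whatever the spins in $L_{i+1}$ are, each $v\in L_i$ has
\[ sF(v)-\lambda d_v\ \ge\ (1-\delta-q\lambda)\,b_{i-1}-q(1+\lambda)\,b_{i+1}\ \ge\ 0, \]
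by \eqref{eq:r} and $b_{i-1}\ge r^2b_{i+1}$.

\item[(B)] \emph{Let $1\le i<k$ and $1\le j\le q$. If the first $j$ blocks of $L_i$ have spin $s$ and the others have spin $-s$, then $L_i$ signals $(-1)^{j+1}s$. In particular, if all of $L_i$ has spin $s$, then it signals $s$.}

Indeed, the $q$ signs $+,-,\dots,+$ add up to $1$, and the first $j$ of them add up to $1$ for odd $j$ and to $0$ for even $j$. So $L_i$ contributes exactly $(-1)^{j+1}s\,b_i$ to $F(v)$ for each $v\in L_{i+1}$.
\end{itemize}

Thus, while a level changes its spin once, block by block, its signal changes $q$ times.

\begin{lemma}\label{lem:multiply}
Let $1\le i\le k$. Suppose that $L_{i-1}$ signals $s$, and that all nodes of $L_i,\dots,L_{k+1}$ have spin $-s$. Then we can bring all these nodes to spin $s$, switching no other node, in such a way that every leaf switches $q^{k-i}$ times.
\end{lemma}

\begin{proof}
We use downward induction on $i$. For $i=k$, set $L_k$ to $s$ by (A), and then set the leaves to $s$.

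For $i<k$, we perform rounds $j=1,\dots,q$. Write $s_j=(-1)^{j+1}s$. Round $j$ starts with all of $L_{i+1},\dots,L_{k+1}$ at spin $-s_j$. We set block $j$ of $L_i$ to $s$ by (A), after which $L_i$ signals $s_j$ by (B). The induction hypothesis then brings $L_{i+1},\dots,L_{k+1}$ to spin $s_j=-s_{j+1}$, as the next round requires. Every leaf switches $q^{k-i-1}$ times in each round, and the final spin is $s_q=s$ because $q$ is odd.
\end{proof}

\subsection{Overall analysis}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Start from a good coloring of $H_k$ and apply Lemma~\ref{lem:grow}. From now on $L_0$ signals $+1$, so by (A) we may set any block of $L_1$ to $+1$ at any time.

First do this for block $2$ only. Its links to $L_2$ are negative, so it contributes $-b_1$ to $F(v)$ for each $v\in L_2$. The other blocks of $L_1$ still have their initial spins, and together contribute at most $\delta b_1$. Hence $L_1$ signals $-1$. Using (A) and (B) alternately, set $L_2,\dots,L_k$ to $-1$, and then do the same for the leaves.

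Now set the other blocks of $L_1$ to $+1$. Then $L_1$ signals $+1$ by (B), and Lemma~\ref{lem:multiply} with $i=2$ lets every leaf switch $q^{k-2}$ times. The number of steps is therefore
\[ \Omega(r^{2k}q^k)=\Omega\big((r^{2k})^{1+c}\big),\qquad\text{where}\quad c=\frac{\log q}{\log r^2}. \]

Given a large $n$, take $t=\lceil p^{-1}\ln n\rceil$ disjoint copies of $H_k$, where $k$ is maximal such that they have at most $n-2$ nodes in total. Arrange the remaining nodes in a separate path. Then $r^{2k}=\Theta(n/\log n)$. By Lemma~\ref{lem:good}, some copy has a good coloring with probability at least $1-(1-p)^t\ge1-\frac1n$, and this copy alone provides $\Omega((n/\log n)^{1+c})$ steps. Finally, $c\to g_q(\lambda)$ as $\delta\to0$, so we can fix $\delta$ such that $c>g_q(\lambda)-\varepsilon$.
\end{proof}

\subsection{Choice of $q$}\label{sec:exponent}

\begin{proof}[Proof of Corollary~\ref{cor:lower}]
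Let $\lambda'=\frac{2\lambda}{1-\lambda}\in(0,1)$, let $\varphi$ attain the maximum that defines $f(\lambda')$, and put $a=\frac{1-\varphi}{\lambda'+\varphi}$. Then $a>1$, as $f(\lambda')>0$. Solving for $\varphi$ gives $\varphi=\frac{1-a\lambda'}{1+a}$, and hence
\[ \frac{1-\varphi}{\varphi}=\frac{a(1+\lambda')}{1-a\lambda'}=\frac{a(1+\lambda)}{1-(2a+1)\lambda}. \]
In particular, $(2a+1)\lambda<1$. Let $q$ be the smallest odd integer with $q\ge a$. Then $3\le q<a+2<2a+1$, so $q\lambda<1$ and
\[ \frac1{g_q(\lambda)}=1+\frac{\log\frac{1+\lambda}{1-q\lambda}}{\log q}\ <\ 1+\frac{\log\frac{1+\lambda}{1-(2a+1)\lambda}}{\log a}=\frac1{f(\lambda')} . \]
Thus $g_q(\lambda)>f(\lambda')$, and the claim follows from Theorem~\ref{th:lower}.
\end{proof}

\section{Proportional switching: a direct upper bound for $\lambda>\frac12$}\label{sec:upper}

As in \cite{random}, the upper bound rests on the fact that a node starts with conflicts on only about half of its edges. The proof there follows two classes of conflicts through the process. It is enough to compare the first state with the last.

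\begin{theorem}
Let $\lambda>\frac12$. For both majority and minority processes on any graph, the stabilization time from a uniform random coloring is at most $(\lambda-\frac12)^{-2}\,n\ln n$ w.h.p.
\end{theorem}

\begin{proof}
Let $c_v$ be the initial number of conflicts at $v$. Since $2c_v-d_v$ is a sum of $d_v$ independent uniform signs, the Chernoff bound and a union bound show that w.h.p.\ $c_v\le\frac12d_v+\sqrt{d_v\ln n}$ for all $v$. Assume this, and consider any sequence of $T$ steps. Let $X$ be the set of nodes that switch, and let $D$ be the sum, over all steps, of the degree of the switching node. Then $T\le D$ and $\sum_{v\in X}d_v\le D$. The number of conflicts drops by at least $\lambda D$, and only edges with an endpoint in $X$ are affected. With the Cauchy--Schwarz inequality, this gives
\[ \lambda D\ \le\ \sum_{v\in X}c_v\ \le\ \frac D2+\sqrt{Dn\ln n}. \]
Hence $T\le D\le(\lambda-\frac12)^{-2}\,n\ln n$.
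\end{proof}

\section{Conclusion}

For $\lambda<\frac13$, a seed of constant size and one alternating wiring pattern suffice for superlinear stabilization time from a random start. The price of leaving the seed to chance is a poor hidden constant, which we have not tried to optimize.

The value $g_q(\lambda)$ is exactly the fraction in \eqref{eq:f} at $\varphi=\frac{1-q\lambda}{1+q}$. So the remaining gap to the worst-case upper bound $O(n^{1+f(\lambda)+\varepsilon})$ of \cite{prop} comes only from requiring the multiplier $\frac{1-\varphi}{\lambda+\varphi}$ to be an odd integer. The construction needs $q\ge3$ and $q\lambda<1$, and hence says nothing about the range $\lambda\in[\frac13,\frac12]$ left open in \cite{random}.

\end{document}
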